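# Stability via parallel transport: a short proof of the Donaldson–Uhlenbeck–Yau theorem for the $D_2$ ALF manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tripathy and Zimet constructed the $D_2$ ALF manifold both as a hyperkähler quotient of a space of Nahm data and as a moduli space of polystable complex Nahm data. We give a short proof of their Donaldson–Uhlenbeck–Yau type theorem identifying the two. Stability is read off from four numbers built from parallel transport, and Grönwall's inequality bounds their logarithms by the square root of an energy. This makes Donaldson's Nahm functional, corrected by a linear boundary term, coercive. The same numbers control the topology at reducible points. They also show that one clause in the finite Sobolev version of the original statement is false, and determine exactly where it fails.

## 1 Introduction

A hyperkähler quotient usually has two descriptions. One may solve three moment map equations and divide by a unitary group, which exhibits the metric. Or one may solve one holomorphic equation, impose stability, and divide by the complexified group, which exhibits the complex manifold. Kronheimer [Kr1] used both to identify his ALE spaces with resolutions of $\mathbb R^4/\Gamma$. Tripathy and Zimet [TZ] did the same for $(\mathbb R^3\times S^1)/Z_2$, using Nahm's equations on an interval. The agreement of the two descriptions is then a theorem of Donaldson–Uhlenbeck–Yau (DUY) type. It is the central analytic result of [TZ], and it is the theorem we reprove.

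The proof in [TZ, §6] follows Uhlenbeck–Yau [UY], Simpson [S] and Konno [Ko]. It defines a functional through a two-variable functional calculus, proves a cocycle identity and a sup-norm estimate, extracts a destabilizing subbundle from a rescaled divergent sequence, minimizes under a constraint, and then removes the constraint.

For data satisfying the complex Nahm equation there is a second route. Donaldson's solution of the Dirichlet problem [D] gives Kronheimer's metric on $T^*SL(2,\mathbb C)$ [Kr2], and one then takes a finite-dimensional quotient, as Dancer did (see [TZ, §3.2], and [NT, Mai] for related constructions). The Kempf–Ness theorem needed here is due to Mayrand [May], whose work is the closest to ours. He shows that the exponential of a Kähler potential dominates all polynomials, and then uses geometric invariant theory and the Heinzner–Loose theory of analytic quotients.

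Our existence proof is a single unconstrained minimization, and it does not assume the complex equation. We use the energy $\mathcal E$ of [D], which is also Mayrand's potential. It was set aside in [TZ] because its variation has boundary terms. We add to it a linear function of the logarithms of the boundary values of the gauge transformation. The boundary terms then produce exactly the required boundary conditions. To control the added term we introduce four numbers $m_\epsilon\ge0$, one for each way a line subbundle can meet the boundary. Each vanishes exactly when there is an invariant line of that kind, scales by a character of the gauge group, and satisfies
$$\log m_\epsilon\le c\sqrt{\mathcal E}.$$
Coercivity follows at once. Unlike the method of [TZ], this one is specific to one dimension.

The inequality above is an elementary relative of Mayrand's growth estimate. Twisting a norm functional by a character goes back to King [Ki], and describing complex Nahm data by parallel transport to [D, Kr2]. The two easy halves of the theorem, Propositions 8 and 9, are the usual Chern–Weil and Kempf–Ness [KN] arguments.

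In §2 we state the theorem and introduce the $m_\epsilon$. In §3.1 we prove bijectivity, which replaces the analysis of [TZ] described above. The topological assertions are proved in §3.2 and the holomorphic ones in §4. No result of [TZ] or [May] is used.

**Statement of Results.**

- Theorem 3 is the DUY theorem. It contains the whole statement in [TZ, §3.1], and the Sobolev version in [TZ, §6] apart from one clause.
- Proposition 13 shows that this clause is false. At finite Sobolev regularity, and without the complex equation, the inverse of the correspondence is discontinuous at every strictly polystable point. The moduli spaces of Nahm data are unaffected.
- Theorem 4 recovers the identification of the generic moduli space with the minimal resolution of $(\mathbb R^3\times S^1)/Z_2$.

**Conventions.**

- $I=[0,L]$, the letter $p$ denotes an endpoint, and a dot denotes $d/dt$. We write $|X|^2=\operatorname{Tr}X^\dagger X$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product.
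- We fix $1\le s\le\infty$, with $H^\infty=C^\infty$.
- Gauge groups act on the right. We divide by the trivially acting $\pm1$ when speaking of stabilizers or free actions.
- Projections to orbit spaces are open. So our orbit spaces are first countable, and convergent sequences in them lift to convergent sequences.
- *Bootstrapping* refers to the following facts about an equation $\dot y=Q(y,B)$ with $Q$ a real polynomial. If $B\in H^s$, every absolutely continuous solution lies in $H^{s+1}$. If $B_n\to B$ in $H^s$ and solutions $y_n$ converge uniformly, they converge in $H^{s+1}$. Both hold because $H^r$ is an algebra for $r\ge1$.

## 2 Nahm data

### 2.1 Definitions and statement of results

Fix $\xi=(\vec\xi_0,\vec\xi_L)\in\mathbb R^3\times\mathbb R^3$, and put $\xi^{\mathbb R}_p=\xi^1_p$ and $\xi^{\mathbb C}_p=\xi_p^2+i\xi_p^3$.

**Definition 1.** The space $\mathcal A$ of *pre-Nahm data* consists of the pairs $B=(\alpha,\beta)\in H^s(I,\mathfrak{sl}(2,\mathbb C))^2$ with
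$$\alpha_{11}(p)=\xi_p^{\mathbb R},\qquad \beta_{11}(p)=-i\xi_p^{\mathbb C}.$$
It is an affine space over the space $\mathcal A_0$ of pairs that are off-diagonal at both ends. The group $\mathcal G_{\mathbb C}$ consists of the $g\in H^{s+1}(I,SL(2,\mathbb C))$ with $g(p)$ diagonal and $\dot g(p)$ off-diagonal. Its unitary subgroup is $\mathcal G$, and the Lie algebras are $\mathfrak g_{\mathbb C}$ and $\mathfrak g$. The action is
$$g(B)=(g^{-1}\alpha g+g^{-1}\dot g,\ g^{-1}\beta g).$$
With $\phi=\frac12(\alpha+\alpha^\dagger)$, the moment maps are
$$\mu_{\mathbb R}=2\dot\phi+[\alpha,\alpha^\dagger]+[\beta,\beta^\dagger],\qquad \mu_{\mathbb C}=\dot\beta+[\alpha,\beta].\tag{1}$$
We put $Z=\mu_{\mathbb R}^{-1}(0)$, and call a point *irreducible* if its stabilizer in $\mathcal G$ is trivial.

If $\alpha=A^0+iA^1$ and $\beta=A^2+iA^3$ with $A^\mu\in\mathfrak{su}(2)$, then $\mu_{\mathbb R}=\mu_{\mathbb C}=0$ are Nahm's equations. They are invariant under $SO(3)$, rotating $(A^1,A^2,A^3)$ and $\xi$ together. The holomorphic symplectic form is
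$$\omega^{\mathbb C}\big((a,b),(a',b')\big)=-\frac1{2L}\int_I\operatorname{Tr}(ab'-ba').$$

Suppose $B\in\mathcal A$, and $g\in H^{s+1}(I,SL(2,\mathbb C))$ is diagonal at both ends. Then
$$g(\alpha)_{11}(p)=\xi_p^{\mathbb R}+\dot g_{11}(p)/g_{11}(p),\tag{2}$$
so $g\in\mathcal G_{\mathbb C}$ if and only if $g(B)\in\mathcal A$.

**Definition 2.** Let $e_+,e_-$ be the standard basis of $\mathbb C^2$. A *type* is one of the four vectors $\epsilon=(\epsilon_0,\epsilon_L)\in\{\pm1\}^2$. A line subbundle of $I\times\mathbb C^2$ has type $\epsilon$ if its fiber over each endpoint $p$ is $\mathbb Ce_{\epsilon_p}$. Its *degree* is $\deg\epsilon$, where $\deg$ is the linear form
$$\deg(x_0,x_L)=\xi^{\mathbb R}_Lx_L-\xi_0^{\mathbb R}x_0$$
on $\mathbb R^2$. A *good line* of $B$ is a line subbundle of some type that is preserved by $\partial_\alpha=d/dt+\alpha$ and by $\beta$. We call $B$ *stable* if all its good lines have negative degree, and *strictly polystable* if it has two good lines of degree zero. In either case $B$ is *polystable*.

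Distinct parallel lines are everywhere transverse. So $B$ has at most two good lines, and if it has two, their types are opposite.

In [TZ] the complex quotient is written in a frame differing from ours by $\operatorname{diag}(e^\rho,e^{-\rho})$, where $\dot\rho(p)=-\xi^{\mathbb R}_p$. This change of frame normalizes $\mathcal G_{\mathbb C}$ and preserves stability, $\omega^{\mathbb C}$ and the complex equation, so it does not affect the statements below.

The two moduli spaces are
$$\mathcal M_\xi=(Z\cap\mu_{\mathbb C}^{-1}(0))/\mathcal G,\qquad \mathcal N_\xi=(\mathcal A^{\rm ps}\cap\mu_{\mathbb C}^{-1}(0))/\mathcal G_{\mathbb C}.$$
As usual [HKLR], quotients by $\mathcal G$ take their metric, complex structure and two-forms from the *horizontal spaces*. These are the $L^2$-orthogonal complements of the orbit directions in the tangent spaces to the level set.

**Theorem 3.** *Let $\xi$ be arbitrary.*

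*(i) Every point of $Z$ is polystable, and is stable exactly when it is irreducible. The induced map $j\colon Z/\mathcal G\to\mathcal A^{\rm ps}/\mathcal G_{\mathbb C}$ is a continuous bijection.*

*(ii) For $s=\infty$, $j$ is a homeomorphism. For every $s$, it restricts to homeomorphisms $\mathcal M_\xi\to\mathcal N_\xi$ and $Z^{\rm irr}/\mathcal G\to\mathcal A^{\rm st}/\mathcal G_{\mathbb C}$.*

*(iii) For $s<\infty$, the last map is a biholomorphism of Hilbert manifolds whose derivative is the identity on horizontal spaces. For every $s$, the map $\mathcal M_\xi^{\rm irr}\to\mathcal N_\xi^{\rm st}$ is an isomorphism of holomorphic symplectic surfaces, and $\mathcal M_\xi\to\mathcal N_\xi$ is an isomorphism of holomorphic symplectic orbifolds.*

**Theorem 4.** *We have $\mathcal M_0\simeq(\mathbb R^3\times S^1)/Z_2$. If $\vec\xi_0\ne\pm\vec\xi_L$, then $\mathcal M_\xi$ is a hyperkähler four-manifold diffeomorphic to the minimal resolution of this orbifold.*

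### 2.2 Preliminary results

Let $S=S_B$ solve $\dot S=-\alpha S$ with $S(0)=1$. It depends continuously on $B$ as an element of $H^{s+1}$, and
$$S_{g(B)}=g^{-1}S_B\,g(0).\tag{3}$$
Define $\Phi(B)=(P,N)$ by
$$P=S(L),\qquad N(t)=P\,S(t)^{-1}\beta(t)S(t).$$
Thus $P$ is parallel transport across $I$, and $N(t)$ is the same transport with $\beta(t)$ inserted at $t$. The map $\Phi$ takes values in the set $Y$ of pairs $(P,N)\in SL(2,\mathbb C)\times H^s(I,\mathfrak{gl}(2,\mathbb C))$ with
$$\operatorname{Tr}P^{-1}N=0,\qquad (P^{-1}N(0))_{11}=-i\xi_0^{\mathbb C},\qquad (N(L)P^{-1})_{11}=-i\xi_L^{\mathbb C}.\tag{4}$$

**Lemma 5.**

*(a) The continuous map $\Phi\colon\mathcal A\to Y$ is onto, and has a continuous local section through each $B$.*

*(b) We have $\Phi(g(B))=g(L)^{-1}\Phi(B)g(0)$. Conversely, if $\Phi(B')=d_L^{-1}\Phi(B)d_0$ with $d_p\in SL(2,\mathbb C)$ diagonal, then $B'=g(B)$ for some $g\in\mathcal G_{\mathbb C}$ with $g(p)=d_p$.*

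*(c) We have $\mu_{\mathbb C}(B)=0$ if and only if $N$ is constant.*

*Proof.* Given $B$ and $(P',N')\in Y$, take a smooth path $\gamma$ in $SL(2,\mathbb C)$ from $1$ to $P^{-1}P'$ that is constant near the ends. With $S'=S\gamma$, the pair
$$(-\dot S'S'^{-1},\ S'P'^{-1}N'S'^{-1})$$
lies in $\mathcal A$ and maps to $(P',N')$. For $P'$ near $P$, take $\gamma=\exp(\chi\log P^{-1}P')$ with $\chi$ a fixed smooth step function. This proves (a).

The first part of (b) follows from (3). For the converse, take $g=S_Bd_0S_{B'}^{-1}$ and use (3) and (2). Finally, $\dot N=PS^{-1}\mu_{\mathbb C}S$. ∎

Let $\mathcal K$ be the larger group of all $g\in H^1(I,SL(2,\mathbb C))$ that are diagonal at both ends. It acts on $L^2$ pairs $(\alpha,\beta)$ with no boundary conditions, and $\Phi$ and its transformation law make sense for these. For a matrix $M$ and a type $\epsilon$, write $M_\epsilon=e_{-\epsilon_L}^\dagger Me_{\epsilon_0}$. This labels the four entries of $M$ by the four types. Define
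$$m_\epsilon(B)=|P_\epsilon|+\|N_\epsilon\|,\qquad \mathcal E(B)=\|\phi\|^2+\tfrac12\|\beta\|^2,$$
and let $x\colon\mathcal K\to\mathbb R^2$ be the homomorphism
$$x(g)=(\log|g_{11}(0)|,\ \log|g_{11}(L)|).$$

**Lemma 6.**

*(a) A point $B\in\mathcal A$ has a good line of type $\epsilon$ if and only if $m_\epsilon(B)=0$.*

*(b) For $B\in L^2$ and $g\in\mathcal K$, we have $m_\epsilon(g(B))=e^{\epsilon\cdot x(g)}m_\epsilon(B)$.*

*(c) For $B\in L^2$, we have $m_\epsilon(B)\le\exp\big(c\sqrt{\mathcal E(B)}\big)$, where $c=\sqrt{L+2}$.*

*Proof.* Let $v_p$ be the parallel section equal to $e_{\epsilon_p}$ at $p$. Transport preserves determinants, so
$$P_\epsilon=\pm\det(v_L,v_0),\qquad N_\epsilon=\pm\det(v_L,\beta v_0).\tag{5}$$
Both vanish exactly when $v_0$ and $v_L$ span the same line and $\beta$ preserves it. This is (a).

The map $M\mapsto g(L)^{-1}Mg(0)$ multiplies $M_\epsilon$ by $g_{11}(0)^{\epsilon_0}g_{11}(L)^{\epsilon_L}$, which gives (b).

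A parallel section satisfies $\frac d{dt}|v|^2=-2v^\dagger\phi v$. So transport across a subinterval $I'$, in either direction, has operator norm at most $\exp\int_{I'}|\phi|$. Hence
$$m_\epsilon\le e^{\sqrt L\|\phi\|}(1+\|\beta\|)\le e^{\sqrt L\|\phi\|+\|\beta\|},$$
and Cauchy–Schwarz gives (c). ∎

**Lemma 7.** *Stable points have trivial stabilizer in $\mathcal G_{\mathbb C}$. If $B$ has good lines of types $\pm\epsilon$, then the transformation $k_\lambda$ acting on them by $\lambda^{\pm1}$ lies in $\mathcal G_{\mathbb C}$, fixes $B$, and has $x(k_\lambda)=\epsilon\log|\lambda|$.*

*Proof.* If $g$ fixes $B$, then $g=Sg(0)S^{-1}$ by (3), and $g$ commutes with $\beta$. Unless $g=\pm1$, its eigenlines are two good lines. One of these has nonnegative degree, so $B$ is not stable. For the second statement, $k_\lambda$ is parallel, commutes with $\beta$, and equals $\operatorname{diag}(\lambda^{\epsilon_p},\lambda^{-\epsilon_p})$ at $p$. Now use (2). ∎

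## 3 Equivalence of the moduli spaces

### 3.1 Bijectivity

Let $A\in Z$, and let $v\in H^2$ be a nowhere vanishing section spanning a line of type $\epsilon$. Let $u\colon I\to SU(2)$ have first column $v/|v|$, and put $A'=u(A)=(\alpha',\beta')$. Then $\mu_{\mathbb R}(A')=0$ and $\phi'_{11}(p)=\epsilon_p\xi_p^{\mathbb R}$. Integrating the $(1,1)$ entry of the equation gives
$$2\deg\epsilon+\|\alpha'_{12}\|^2+\|\beta'_{12}\|^2=\|\alpha'_{21}\|^2+\|\beta'_{21}\|^2.\tag{6}$$

**Proposition 8.** *Every $A\in Z$ is polystable, and is stable exactly when it is irreducible.*

*Proof.* For a good line, the right side of (6) vanishes. So $\deg\epsilon\le0$, and in case of equality the orthogonal line is also good. In that case $A$ is strictly polystable and is fixed by the unitary transformations $k_\lambda$ with $|\lambda|=1$. If equality never occurs, $A$ is stable, and it is irreducible by Lemma 7. ∎

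The infinitesimal action at $B$ and its formal adjoint are
$$Dh=(\dot h+[\alpha,h],\ [\beta,h]),\qquad D^*(a,b)=-\dot a+[\alpha^\dagger,a]+[\beta^\dagger,b].$$
For $h\in\mathfrak g_{\mathbb C}$ and $w\in\mathcal A_0$ we have $\langle Dh,w\rangle=\langle h,D^*w\rangle$, because the boundary terms pair diagonal with off-diagonal matrices. Differentiating (1) gives
$$d\mu_{\mathbb R}(w)=-D^*w-(D^*w)^\dagger,\qquad\text{so}\qquad \langle h,d\mu_{\mathbb R}(Dh)\rangle=-2\|Dh\|^2\quad(h\in i\mathfrak g).\tag{7}$$

The boundary conditions on $g\in\mathcal G_{\mathbb C}$ pass to $gg^\dagger$ and to its logarithm. So polar decomposition gives $g=e^hu$ with $h\in i\mathfrak g$ and $u\in\mathcal G$.

**Proposition 9.** *The map $j$ is injective.*

*Proof.* Suppose $A$ and $g(A)$ lie in $Z$, and write $g=e^hu$. The function $\tau\mapsto\langle h,\mu_{\mathbb R}(e^{\tau h}(A))\rangle$ vanishes at $0$ and $1$. By (7), its derivative is $-2\|\partial_\tau e^{\tau h}(A)\|^2$. Hence $e^h(A)=A$ and $g(A)=u(A)$. ∎

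We come to the main step.

**Proposition 10.** *If $B\in\mathcal A$ is polystable, then*
$$F(g)=\mathcal E(g(B))-4\deg x(g)$$
*attains its minimum over $\mathcal K$ at a positive-definite $g\in\mathcal G_{\mathbb C}$, and $g(B)\in Z$. In particular, $j$ is surjective.*

*Proof.* **Coercivity.** Suppose $F(g)\le F(1)$, and write $x=x(g)$ and $E=\mathcal E(g(B))$. By Lemma 6,
$$\epsilon\cdot x\le c\sqrt E-\log m_\epsilon(B)\qquad\text{whenever }m_\epsilon(B)>0.\tag{8}$$
Polystability ensures that $m_\epsilon(B)>0$ when $\deg\epsilon>0$. The four types form two orthogonal pairs $\pm\epsilon$, so $2x=\sum_\epsilon(\epsilon\cdot x)_+\,\epsilon$, where $r_+=\max(r,0)$. Substituting this in $F(g)\le F(1)$ gives
$$E+2\sum_{\deg\epsilon<0}|\deg\epsilon|\,(\epsilon\cdot x)_+\ \le\ \mathcal E(B)+2\sum_{\deg\epsilon>0}\deg\epsilon\,\big(c\sqrt E-\log m_\epsilon(B)\big)_+ .\tag{9}$$
The right side grows only like $\sqrt E$, so $E$ is bounded. Then (8) and (9) bound $\epsilon\cdot x$ from above for every type, except those with $\deg\epsilon=m_\epsilon(B)=0$.

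If $B$ is stable, there are no exceptions, so $x$ is bounded. If $B$ is strictly polystable, the exceptions are the types $\pm\epsilon$ of its good lines. Replacing $g$ by $k_\lambda g$ changes neither $g(B)$ nor $F(g)$, so we may arrange that $\epsilon\cdot x=0$. Again $x$ is bounded.

**The minimizer.** We thus have a minimizing sequence with $E$ and $x$ bounded. Right multiplication by unitary elements of $\mathcal K$ changes neither, so we may take its terms positive-definite. For such a $g$, write $g(B)=(\alpha',\beta')$, and let $\phi'$ be the Hermitian part of $\alpha'$. With $K=g^2$ and $\psi=g\phi'g^{-1}$, the definition of $\phi'$ reads
$$\dot K=2\psi K-\alpha K-K\alpha^\dagger.\tag{10}$$
Since $\psi K=g\phi'g$, we have $|\dot K|\le2(|\phi'|+|\alpha|)|K|$. Also $K(0)$ is bounded, because $x$ is. Grönwall's inequality now bounds $K$ uniformly, and hence in $H^1$. The same then holds for $g=(K+1)/\sqrt{\operatorname{Tr}K+2}$.

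A subsequence converges uniformly and weakly in $H^1$. Along it, $g(B)$ converges weakly in $L^2$. Since $\mathcal E$ is weakly lower semicontinuous, the limit $g$ minimizes $F$.

**The equation.** Let $h$ be smooth, traceless, Hermitian, and diagonal at both ends. Differentiating $F(ge^{\tau h})$ at $\tau=0$ gives
$$\int_I\operatorname{Tr}\Big(2\phi'\dot h-\big([\alpha',\alpha'^\dagger]+[\beta',\beta'^\dagger]\big)h\Big)=4\big(\xi_L^{\mathbb R}h_{11}(L)-\xi_0^{\mathbb R}h_{11}(0)\big).$$
The commutators are integrable. Taking $h$ supported in the interior shows that $\phi'$ is absolutely continuous and that $\mu_{\mathbb R}(g(B))=0$. Integrating by parts for general $h$ then gives $\phi'_{11}(p)=\xi_p^{\mathbb R}$.

Since $[\alpha',\alpha'^\dagger]=2[\alpha',\phi']$, conjugating the equation by $g$ turns it into
$$\dot\psi=[\psi,\alpha]-\tfrac12[\beta,K\beta^\dagger K^{-1}].\tag{11}$$
As $\det K=1$, equations (10) and (11) form a polynomial system. Bootstrapping gives $g\in H^{s+1}$. Finally, $g_{11}$ is real, so the real part of (2) gives $\dot g_{11}(p)=0$. Thus $g\in\mathcal G_{\mathbb C}$ and $g(B)\in Z$. ∎

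The map $j$ is continuous because it is induced by an inclusion. This proves Theorem 3(i).

### 3.2 Continuity of the inverse

At stable points, the estimates above already give continuity. At strictly polystable points, we also need to know that solutions are balanced between opposite types.

**Lemma 11.** *If $A\in Z$ and $\deg\epsilon=0$, then $m_{-\epsilon}(A)\le C\,m_\epsilon(A)$, where $C$ depends only on $L$ and an upper bound for $\mathcal E(A)$.*

*Proof.* All implied constants have this dependence. By Lemma 6(c) and its proof, $m_{-\epsilon}$ and all parallel transports are $O(1)$. So we may assume that $m=m_\epsilon(A)$ is small.

Take $v_0,v_L$ as in (5), and let $w$ be the parallel section with $w(L)=P_\epsilon e_{-\epsilon_L}$. Then $w=O(m)$, and $v_0-w=\kappa v_L$ with $\kappa=O(1)$. The section $v=v_0-(t/L)w$ is bounded away from zero and spans a line of type $\epsilon$. In the associated unitary frame,
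$$|v|^2\alpha'_{21}=\det(v,\partial_\alpha v)=O(m),\qquad |v|^2\beta'_{21}=\det(v,\beta v)=\pm\kappa N_\epsilon+O(m|\beta|).$$
Hence (6) gives $\|\alpha'_{12}\|+\|\beta'_{12}\|=O(m)$.

Let $U(t,t')$ be transport from $t'$ to $t$ in this frame. Then $\dot U_{12}=-\alpha'_{11}U_{12}-\alpha'_{12}U_{22}$, and $U_{12}$ vanishes at $t=t'$. Since $\operatorname{Re}\alpha'_{11}=\phi'_{11}$ is $O(1)$ in $L^1$, it follows that $U_{12}=O(m)$. Up to phases, $P_{-\epsilon}$ and $N_{-\epsilon}(t)$ are the $(1,2)$ entries of $U(L,0)$ and $U(L,t)\beta'(t)U(t,0)$. Every term in these entries contains a factor $U_{12}$ or $\beta'_{12}$. So $m_{-\epsilon}=O(m)$. ∎

**Proposition 12.** *Let $B_n\to B$ in $\mathcal A^{\rm ps}$. Suppose that $B$ is stable, or that $s=\infty$, or that $\mu_{\mathbb C}(B_n)=0$ for all $n$. Then $j^{-1}[B_n]\to j^{-1}[B]$.*

*Proof.* The hypotheses pass to subsequences, so it suffices to prove convergence along some subsequence. Let $A_n=g_n(B_n)$ be the solutions given by Proposition 10, and put $x_n=x(g_n)$. The functions $m_\epsilon$ and $\mathcal E$ are continuous, so (8) and (9) hold with uniform constants. Thus $\mathcal E(A_n)$ is bounded, and $\epsilon\cdot x_n$ is bounded above unless $\deg\epsilon=m_\epsilon(B)=0$.

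Suppose first that $x_n$ is bounded, as it is when $B$ is stable. As before, $K_n$ is uniformly bounded, so $\psi_n$ is bounded in $L^2$. By (10) and (11), both are bounded in $H^1$. A subsequence converges uniformly, and hence in $H^{s+1}$ by bootstrapping. So $g_n\to g$ in $\mathcal G_{\mathbb C}$ and $A_n\to g(B)\in Z$, as required. This step used the bounds on $x_n$ and $\mathcal E(A_n)$, but not minimality.

Now let $B$ be strictly polystable, with good lines of types $\pm\epsilon$. We reduce to the previous case by changing the representatives $B_n$. Put $\lambda_n=e^{\epsilon\cdot x_n}$. Lemma 11 applied to $A_n$, together with Lemma 6(b), gives
$$\lambda_n^{\pm2}\,m_{\pm\epsilon}(B_n)\le C\,m_{\mp\epsilon}(B_n).$$
Let $f_n^\pm=(P_{\pm\epsilon},N_{\pm\epsilon})$ be the corresponding entries of $\Phi(B_n)$, regarded as functions on $I$. They tend to zero in $C^\infty$, either because $s=\infty$ or because they are constant. The interpolation inequality $\|f\|_{H^k}^2\le C_k\|f\|\,\|f\|_{H^{2k}}$ now gives, for every $k$,
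$$\|\lambda_n^{\pm1}f_n^\pm\|_{H^k}^2\le C_k'\,m_{\mp\epsilon}(B_n)\,\|f_n^\pm\|_{H^{2k}}\longrightarrow0.$$

The diagonal matrices $d_p=\operatorname{diag}(\lambda_n^{\epsilon_p/2},\lambda_n^{-\epsilon_p/2})$ multiply $f_n^\pm$ by $\lambda_n^{\pm1}$ and fix the other entries of $\Phi(B_n)$. Therefore $d_L^{-1}\Phi(B_n)d_0\to\Phi(B)$. By Lemma 5, there are $r_n\in\mathcal G_{\mathbb C}$ with
$$r_n(B_n)\to B,\qquad x(r_n)=\tfrac12(\epsilon\cdot x_n)\,\epsilon.$$
The transformation $r_n^{-1}g_n$ carries $r_n(B_n)$ to $A_n$. Its image under $x$ is the component of $x_n$ orthogonal to $\epsilon$, which is bounded. The previous case applies to its positive-definite part. ∎

Since $\mu_{\mathbb C}^{-1}(0)$ is $\mathcal G_{\mathbb C}$-invariant, this proves Theorem 3(ii).

In [TZ, §6], $j$ is asserted to be a homeomorphism for finite $s$ as well. This follows from Theorem 3(ii) if $\xi_0^{\mathbb R}\ne\pm\xi_L^{\mathbb R}$, since polystable points are then stable. At strictly polystable points, however, the loss of derivatives in our proof is unavoidable.

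**Proposition 13.** *If $s<\infty$ and $B$ is strictly polystable, then $j^{-1}$ is discontinuous at $[B]\in\mathcal A^{\rm ps}/\mathcal G_{\mathbb C}$.*

*Proof.* Let $\pm\epsilon$ be the types of the good lines, and let $f\ne0$ be a bump function supported in the interior of $I$. In $\Phi(B)$, replace the zero entries $N_{\pm\epsilon}$ by
$$N_\epsilon=n^{-s}e^{int}f,\qquad N_{-\epsilon}=n^{-s}f.$$
Conditions (4) persist because $P_{\pm\epsilon}=0$. So the result is $\Phi(B_n)$ for some $B_n$, which has no good lines and is therefore stable. Multiplying the two entries by $n^{-s/2}$ and $n^{s/2}$, respectively, makes both tend to zero in $H^s$. By Lemma 5, $[B_n]\to[B]$.

Suppose that solutions $A_n=g_n(B_n)$ converged to a point $A$ in the orbit of $B$. Since $m_\epsilon(B_n)=m_{-\epsilon}(B_n)>0$, Lemma 11 would bound $|\epsilon\cdot x(g_n)|$. Then $\|N_\epsilon(A_n)\|_{H^s}$ would be bounded away from zero, although $N_\epsilon(A)=0$. ∎

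For an example that can be checked by hand, take $\xi=0$, $s=1$, $\alpha=0$ and $\beta=\frac1n\left(\begin{smallmatrix}0&e^{int}\\1&0\end{smallmatrix}\right)$. These points lie in $Z$, and constant diagonal conjugates of them tend to $0$. But the continuous $\mathcal G$-invariant function $\|\mu_{\mathbb C}\|$ equals $\sqrt L$ on all of them.

## 4 Holomorphic structure of the moduli spaces

### 4.1 The stable locus

Here $s<\infty$. We use the standard quotient theorem [B, III, §1.5, Proposition 10]: *let a real or complex Banach Lie group act analytically, freely and properly on a Banach manifold, so that the derivative of each orbit map is injective with closed complemented image. Then the orbit space has a unique analytic manifold structure making the projection a submersion.*

**Lemma 14.** *The set $\mathcal A^{\rm st}$ is open, and $\mathcal G_{\mathbb C}$ acts freely and properly on it. At each of its points, $D^*D\colon\mathfrak g_{\mathbb C}\to H^{s-1}(I,\mathfrak{sl}(2,\mathbb C))$ is an isomorphism. Hence $\mathcal A_0=D\mathfrak g_{\mathbb C}\oplus W$, where $W=\ker D^*$.*

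*Proof.* Stability means that $m_\epsilon>0$ whenever $\deg\epsilon\ge0$, which is an open condition. Freeness is Lemma 7.

Suppose $B_n$ and $g_n(B_n)$ converge to stable points. The types of nonnegative degree span $\mathbb R^2$, so $x(g_n)$ converges by Lemma 6(b). Thus $g_n(0)$ converges along a subsequence, and by (3) so does $g_n$. This is properness.

If $h\in\mathfrak g_{\mathbb C}$ and $D^*Dh=0$, then $Dh=0$, so $h=0$ by freeness. For $f\in H^{s-1}$, the solutions of the second-order equation $D^*Dh=f$ form a six-dimensional affine subspace of $H^{s+1}$. Membership in $\mathfrak g_{\mathbb C}$ imposes six linear conditions. So injectivity implies surjectivity. ∎

**Proposition 15.** *The map $Z^{\rm irr}/\mathcal G\to\mathcal A^{\rm st}/\mathcal G_{\mathbb C}$ is a biholomorphism whose derivative is the identity on horizontal spaces. It restricts to a holomorphic symplectomorphism $\mathcal M^{\rm irr}_\xi\to\mathcal N_\xi^{\rm st}$.*

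*Proof.* By Lemma 14, $D^*$ is onto. By (7), $Z^{\rm irr}=Z\cap\mathcal A^{\rm st}$ is therefore a submanifold. Its tangent space contains $D\mathfrak g\oplus W$ and meets $D(i\mathfrak g)$ trivially, so it equals $D\mathfrak g\oplus W$. The horizontal space is thus the complex subspace $W$.

By the quotient theorem, both quotients are manifolds with tangent space $W$. Since $j$ is induced by inclusion, its derivative is the identity of $W$. Being bijective, $j$ is a biholomorphism.

Next, put $J(a,b)=(b^\dagger,-a^\dagger)$, so that $J^2=-1$ on $\mathcal A_0$. Direct computation gives
$$d\mu_{\mathbb C}(Jw)=(D^*w)^\dagger,\qquad \omega^{\mathbb C}(Dh,w)=\frac1{2L}\int_I\operatorname{Tr}\big(h\,d\mu_{\mathbb C}(w)\big).\tag{12}$$
So $d\mu_{\mathbb C}$ is onto, with kernel $JW$. Where $\mu_{\mathbb C}=0$ it annihilates $D\mathfrak g_{\mathbb C}$, so its restriction to $W$ is already onto. Hence $\mathcal M_\xi^{\rm irr}$ and $\mathcal N_\xi^{\rm st}$ are submanifolds, both with tangent space $W\cap JW$.

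By (12), the invariant form $\omega^{\mathbb C}$ descends to a closed form on each, and $j$ matches the two. They are nondegenerate because $W\cap JW$ is $J$-invariant and $\omega^{\mathbb C}(w,Jw)=\|w\|^2/2L$. ∎

*Remark.* The infinite-dimensional map is also called a holomorphic symplectomorphism in [TZ]. By (12), $\omega^{\mathbb C}$ does not descend to those larger quotients. We therefore read that assertion as one about the restriction of $\omega^{\mathbb C}$ to horizontal spaces, which $dj$ preserves.

### 4.2 The orbifold points

By Lemma 5, $\mathcal N_\xi$ is homeomorphic to the space of polystable constant pairs $(P,N)\in Y$, modulo left and right multiplication by diagonal matrices. We describe this space in two charts. A cover by pieces of $A_1$ ALE spaces also appears, in other coordinates, in [TZ, §5].

The invariant function $P_{11}P_{22}=1+P_{12}P_{21}$ defines an open cover
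$$U_+=\{P_{11}P_{22}\ne0\},\qquad U_-=\{P_{11}P_{22}\ne1\},$$
and it separates any two points not in a common chart. Let $\sigma_x=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Left multiplication by $i\sigma_x$ exchanges the charts and negates $\vec\xi_L$, so it suffices to describe $U_+$.

There we normalize $P_{11}=1$ and put $q_+=(P_{21},N_{21})$ and $q_-=(P_{12},N_{12})$. The equations $\det P=1$ and (4) determine $P_{22}$, $N_{11}$ and $N_{22}$, and leave the conditions
$$\det(q_-,q_+)=-i(\xi_L^{\mathbb C}-\xi_0^{\mathbb C}),\qquad P_{12}P_{21}\ne-1.$$
The remaining group $\mathbb C^\times$ acts on $q_\pm$ with weights $\pm1$. The only possible good lines have type $\pm(1,1)$, and they occur exactly when $q_\pm=0$. There are three cases, in each of which the locus $P_{12}P_{21}=-1$ is to be removed.

1. If $\xi_0^{\mathbb C}\ne\xi_L^{\mathbb C}$, there are no good lines. The chart is a smooth surface independent of $\xi^{\mathbb R}$.
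2. If $\vec\xi_0=\vec\xi_L$, the vectors $q_\pm$ are proportional, and polystability says that both or neither vanish. The invariant $q_+\otimes q_-$ identifies the quotient with the cone $\{q\otimes q\}=\mathbb C^2/Z_2$. The inverse is induced by $q\mapsto(q,q)$.
3. If $\xi_0^{\mathbb C}=\xi_L^{\mathbb C}$ and $\pm(\xi_L^{\mathbb R}-\xi_0^{\mathbb R})>0$, polystability says that $q_\pm\ne0$. The quotient is the total space of $\mathcal O_{\mathbb P^1}(-2)$, and $q_+\otimes q_-$ is the minimal resolution of the cone.

*Proof of Theorem 3(iii).* For finite $s$, the assertions about stable loci are Proposition 15. The map $\Phi$ and the local sections in Lemma 5 are given by holomorphic formulae, so the charts above are biholomorphic on $\mathcal N^{\rm st}_\xi$. This manifold is therefore a surface independent of $s$, and through $j$ the same holds for $\mathcal M_\xi^{\rm irr}$. These common structures are by definition the ones used for $s=\infty$.

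The remaining points of $\mathcal N_\xi$ are the $A_1$ points of case 2. Near such a point, $\omega^{\mathbb C}$ pulls back to a punctured ball in $\mathbb C^2$. It extends over the origin by Hartogs' theorem. The extension is nondegenerate there, since a holomorphic function of two variables has no isolated zeros. So $\mathcal N_\xi$ is a holomorphic symplectic orbifold.

The holomorphic functions on $\mathbb C^2/Z_2$ are exactly the continuous functions that are holomorphic away from the vertex. Thus the topology and the complex structure of the smooth locus determine the orbifold structure. Since $j$ preserves both, $\mathcal M_\xi$ is such an orbifold too, and $j$ is an isomorphism. ∎

*Proof of Theorem 4.* For $\xi=0$, the constant data $(a\sigma_x,b\sigma_x)$ with $a,b\in\mathbb C$ solve both equations. They lie in $U_+$ when $\cosh La\ne0$, and there
$$q=(-\sinh La,\ b\cosh La).$$
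This is a local biholomorphism onto the set of $q$ whose first coordinate is not $\pm i$. Two points have the same $\pm q$ exactly when they are related by an overall sign and a shift of $a$ in $\frac{\pi i}L\mathbb Z$. Shifting $a$ by $\frac{\pi i}{2L}$ gives the same description of $U_-$. Hence
$$\mathcal M_0\simeq\mathcal N_0\simeq\big(\mathbb C/\tfrac{\pi i}L\mathbb Z\times\mathbb C\big)/Z_2.$$
If $\xi^{\mathbb C}=0$ and $\xi_0^{\mathbb R}\ne\pm\xi_L^{\mathbb R}$, both charts fall under case 3. The two resolution maps are the identity on $U_+\cap U_-$, so $\mathcal N_\xi$ is the minimal resolution of $\mathcal N_0$.

Now suppose only that $\vec\xi_0\ne\pm\vec\xi_L$. Case 2 does not occur, so $\mathcal M_\xi$ is a four-manifold with quaternionic tangent spaces $W\cap JW$. Applying Theorem 3(iii) after rotations shows that its three complex structures are integrable and its three Kähler forms are closed.

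We finish with Kronheimer's rotation argument [Kr1]. Choose axes so that $\xi^3_0\ne\pm\xi_L^3$. Both charts then fall under case 1, so $\mathcal N_\xi$ does not depend on $\xi^1$. By Theorem 3, we may set $\xi^1=0$ without changing the diffeomorphism type of $\mathcal M_\xi$. After a quarter turn about the third axis, the same argument removes $\xi^2$. Rotating the third axis to the first then gives $\xi^{\mathbb C}=0$ and $\xi_0^{\mathbb R}\ne\pm\xi_L^{\mathbb R}$, the case already treated. ∎
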